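\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction-lemma}[theorem]{Reduction-Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\restr}{\upharpoonright}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1:} }{\hfill$\square$\medskip}

\begin{document}

\title{{\sc THE CARDINALITIES OF SPLITTERS}
\footnotetext{AMS subject classification: primary 20K20, 20K35, 20K40; secondary 03E17, 03E35, 03E75.\\
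Key words and phrases: splitters, almost free groups, Baer's problem, cardinal arithmetic.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An abelian group $G$ is a splitter if $\Ext(G,G)=0$. Hausen proved that countable torsion-free splitters are free over a subring of $\Q$. Assuming CH, G\"obel and Shelah proved the same for $\aleph_1$-free splitters of cardinality $\aleph_1$. We study this question for all cardinals. We show in ZFC that the cardinality $\lambda$ of a non-free separated splitter, for instance an $\aleph_1$-free one, satisfies $\lambda^{\aleph_0}=\lambda$ or $\bb\le\lambda<\cont$. Under Martin's axiom or CH, the cardinalities of such groups are therefore exactly the $\lambda$ with $\lambda^{\aleph_0}=\lambda$. We also prove in ZFC that a torsion-free group $G$ with $\Ext(G,G^{(\omega)})=0$ is free over a subring of $\Q$, which was known under diamond principles. Finally we determine the cardinalities of non-free $\aleph_1$-free splitters under GCH. For singular cardinals of cofinality $\aleph_1$ the answer is independent of ZFC + GCH.
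\end{abstract}

\section{Introduction}

We fix a proper subring $R$ of $\Q$ and write $\Pi$ for the set of primes which are not invertible in $R$. Modules are $R$-modules. The functors $\Ext_R$ and $\Ext_\Z$ agree on them, and we omit the subscript.

\begin{definition}
A group $G$ is a splitter if $\Ext(G,G)=0$. The nucleus of a torsion-free group $G\neq0$ is the largest subring of $\Q$ over which $G$ is a module.
\end{definition}

Schultz \cite{Sch} reduced the study of splitters to torsion-free groups. We always regard a torsion-free splitter as a module over its nucleus, and the word ``free'' refers to that ring. If the nucleus is $\Q$ there is nothing to prove, so we take it to be $R$.

By Hausen \cite{Ha}, countable torsion-free splitters are free. G\"obel and Shelah \cite{GS1} showed that torsion-free splitters of cardinality $<\cont$ are $\aleph_1$-free. Here a module is $\kappa$-free if all submodules generated by fewer than $\kappa$ elements are free. They also constructed large splitters which are neither free nor cotorsion. This leads to the question in which cardinalities a splitter has to be free.

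The paper \cite{GS2} treats $\aleph_1$-free splitters of cardinality $\aleph_1$. Its main result, as corrected in \cite{GS3}, reads as follows.

\begin{theorem}[\cite{GS2,GS3}]\label{GS}
Under CH, every $\aleph_1$-free splitter of cardinality $\aleph_1$ is free.
\end{theorem}

In \cite{GS3} two further results of Shelah are announced without proof. The conclusion of Theorem \ref{GS} holds under Martin's axiom with $\neg$CH, and it fails in some other model of $\neg$CH.

To state our result, let $\bb$ be the least size of a subset of ${}^\omega\omega$ which is unbounded under eventual domination. Then $\aleph_1\le\bb\le\cont$, and $\bb=\cont$ holds under CH and under Martin's axiom. Put $p^\omega G=\bigcap_n p^nG$.

\begin{definition}
A torsion-free module $G$ is separated if $p^\omega G=0$ for all $p\in\Pi$.
\end{definition}

Every $\aleph_1$-free module is separated. So is every reduced torsion-free module if $R$ is local. A non-zero separated module has nucleus $R$.

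\begin{mtheorem}\label{main}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\lambda<\bb$, then every torsion-free splitter of cardinality $\lambda$ is free.
\item If $\cont\le\lambda<\lambda^{\aleph_0}$, then every separated splitter of cardinality $\lambda$ is free.
\item If $\lambda=\lambda^{\aleph_0}$, then there is a non-free separated splitter of cardinality $\lambda$.
\end{enumerate}
In particular, if $\bb=\cont$, then a non-free separated splitter of cardinality $\lambda$ exists if and only if $\lambda^{\aleph_0}=\lambda$.
\end{mtheorem}

Parts (i) and (ii) are new. Part (iii) comes from the constructions in \cite{GS1,ET}. Part (i) proves the announced result on Martin's axiom, from a weaker hypothesis and for all cardinals below the continuum. Separatedness cannot be omitted in (ii), see Example \ref{ex}. We do not decide the interval $\bb\le\lambda<\cont$, where Shelah's announced counterexample must lie, but we restrict the possible exceptions in Theorem \ref{window}.

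The same method settles the case of countable direct sums. Schultz \cite{Sch} showed that a reduced torsion-free group is free over its nucleus if all its direct sums of copies are splitters. He called $G$ an $\omega$-splitter if $G^{(\omega)}$ is a splitter, that is, if $\Ext(G,G^{(\omega)})=0$. In \cite[Theorem 7.4]{GS1} the freeness of $\omega$-splitters is derived from diamond principles. No extra axiom is needed.

\begin{theorem}\label{omega}
Every torsion-free $\omega$-splitter is free over its nucleus.
\end{theorem}

For $\aleph_1$-free splitters we obtain a complete answer under GCH.

\begin{theorem}\label{gch}
Assume GCH and let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\lambda=\aleph_1$ or $\cf\lambda=\aleph_0$, then all $\aleph_1$-free splitters of cardinality $\lambda$ are free.
\item If $\cf\lambda>\aleph_1$, then there is a non-free $\aleph_1$-free splitter of cardinality $\lambda$.
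\item If $\lambda>\cf\lambda=\aleph_1$, then $V=L$ implies that all $\aleph_1$-free splitters of cardinality $\lambda$ are free. It is also consistent with GCH that non-free ones exist for all such $\lambda$.
\end{enumerate}
\end{theorem}

We will use the following known facts. A module is {\em $A$-filtered} if it is the union of a continuous chain of submodules which starts at $0$ and has all consecutive quotients isomorphic to $A$.

\begin{itemize}
\item[(F1)] If $\Ext(A,H)=0$, then $\Ext(A',H')=0$ for all submodules $A'$ of $A$ and all quotients $H'$ of $H$.
\item[(F2)] If $\Ext(A,T)=0$ for all torsion modules $T$, then $A$ is free. This is Griffith's solution \cite{Gr} of Baer's problem; see \cite{ABH} for arbitrary domains.
\item[(F3)] If $\nu$ is singular, then every $\nu$-free module of cardinality $\nu$ is free (Shelah \cite{Sh2}; see \cite[Chapter IV]{EM}).
\item[(F4)] If $\Ext(A,H)=0$ and $G$ is $A$-filtered, then $\Ext(G,H)=0$ (Eklof's lemma; see \cite{ET}).
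\item[(F5)] Let $A\neq0$, let $\kappa\ge|A|$ be infinite, and let $|N|\le\lambda=\lambda^\kappa$ with $\lambda$ infinite. Then there is $H\supseteq N$ of cardinality $\lambda$ such that $H/N$ is $A$-filtered and $\Ext(A,H)=0$ (Eklof and Trlifaj \cite{ET}).
\end{itemize}

The idea is to reduce the problem to (F2). In Section 2 we attach to a torsion-free module $G$ one torsion module $T(G)$, which depends only on the quotients $G/pG$, and we show that $\Ext(G,T(G))=0$ forces $G$ to be free. In Section 3 we show that $G$ maps onto $T(G)$ if its cardinality is too small. The Main Theorem follows in Section 4. Section 5 concerns the remaining interval below the continuum. Sections 6 and 7 contain the two halves of the independence result.

\section{One Torsion Module Tests Freeness}

For a torsion-free module $A$ and $p\in\Pi$ let $r_p(A)$ be the dimension of $A/pA$ over $\Z/p\Z$. Then $A/p^nA$ is a free $\Z/p^n\Z$-module of rank $r_p(A)$. We put
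$$T_p(\rho)=\bigoplus_{n\ge1}(\Z/p^n\Z)^{(\rho)},\qquad T(A)=\bigoplus_{p\in\Pi}T_p\big(r_p(A)+\aleph_0\big).$$

The module $T(A)$ can be much smaller than $A$, so (F2) does not apply directly. The next lemma removes this obstacle. Its proof is an algebraic form of a familiar argument against uniformization on trees, in which each branch is coloured by its own continuation.

\begin{lemma}\label{rank}
Let $A$ be torsion-free, $p\in\Pi$, and let $\rho\ge r_p(A)$ be infinite. If $\Ext(A,T_p(\rho))=0$, then $|A|\le\rho$.
\end{lemma}

\begin{proof}
Let $U_n=(\Z/p^{2n}\Z)^{(\rho)}$ for $n\ge1$ and $U=\bigoplus_nU_n$. Then $\Ext(A,U)=0$. Let $D$ consist of all $d\in\prod_nU_n$ such that, for every $k$, we have $d(n)\in p^kU_n$ for almost all $n$. The module $D/U$ is divisible, and it is non-zero because $\prod_np^nU_n\subseteq D$.

Let $(y_\alpha)$ be a linearly independent family in $A$ and let $d_\alpha\in D$ be arbitrary. Since $D/U$ is injective, there is a homomorphism $A\to D/U$ with $y_\alpha\mapsto d_\alpha+U$. It lifts to $D$ because $\Ext(A,U)=0$. The coordinates of the lifting are homomorphisms $f_n:A\to U_n$ such that, for each $\alpha$,
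\begin{equation}\label{unif}
f_n(y_\alpha)=d_\alpha(n)\quad\text{for almost all }n.
\end{equation}
Note that $f_n$ vanishes on $p^{2n}A$.

We use this twice. First, $p^\omega A=0$. Otherwise take a family with the single member $0\neq y_0\in p^\omega A$ and choose $d_0\in D\setminus U$. Then $f_n(y_0)=0$ for all $n$, which contradicts (\ref{unif}).

Now suppose that $|A|>\rho$, and choose an independent family $(y_\alpha:\alpha<\rho^+)$. Since $|A/p^{2n+2}A|\le\rho=|p^nU_n|$, there are injective maps of sets
$$j_n:A/p^{2n+2}A\longrightarrow p^nU_n.$$
Define $d_\alpha\in D$ by $d_\alpha(n)=j_n(y_\alpha+p^{2n+2}A)$, and take $f_n$ as in (\ref{unif}). There is some $N$ such that $\rho^+$ many $\alpha$ satisfy $f_n(y_\alpha)=d_\alpha(n)$ for all $n\ge N$. Two of them, say $\alpha\ne\beta$, satisfy $y_\alpha-y_\beta\in p^{2N}A$.

If $n\ge N$ and $y_\alpha-y_\beta\in p^{2n}A$, then
$$d_\alpha(n)=f_n(y_\alpha)=f_n(y_\beta)=d_\beta(n),$$
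and the injectivity of $j_n$ gives $y_\alpha-y_\beta\in p^{2n+2}A$. By induction $y_\alpha-y_\beta\in p^\omega A=0$, a contradiction.
\end{proof}

\begin{theorem}\label{test}
A torsion-free module $A$ is free if and only if $\Ext(A,T(A))=0$.
\end{theorem}

\begin{proof}
Suppose that $A\neq0$ and $\Ext(A,T(A))=0$, and let $\lambda=|A|$. By Lemma \ref{rank} we have $\lambda\le r_p(A)+\aleph_0$ for every $p\in\Pi$. Hence every torsion module $T'$ of cardinality $\le\lambda$ is a quotient of $T(A)$, and $\Ext(A,T')=0$ by (F1).

Choose a free resolution $0\to L\to P\to A\to0$ with $|P|=\lambda$. A homomorphism from $L$ to an arbitrary torsion module has an image of cardinality $\le\lambda$, so it extends to $P$. Thus $A$ is free by (F2). The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Let $G$ have nucleus $R$. Then $r_p(G)\ge1$ for all $p\in\Pi$, and hence
$$T(G)\cong\bigoplus_{p\in\Pi}\bigoplus_{n\ge1}(G/p^nG)^{(\omega)}.$$
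This is a quotient of $G^{(\omega)}$. So $\Ext(G,G^{(\omega)})=0$ implies $\Ext(G,T(G))=0$, and Theorem \ref{test} applies.
\end{proof}

\section{The Main Reduction Lemma - Torsion Quotients}

Let $H$ be torsion-free. For each $p\in\Pi$ choose elements $b_{p,i}\in H$ $(i\in I_p)$ which represent a basis of $H/pH$. They represent a basis of $H/p^nH$ over $\Z/p^n\Z$ for every $n$. Passing to the limit we obtain coordinate homomorphisms
$$\varepsilon_{p,i}:H\longrightarrow J_p\qquad(i\in I_p)$$
into the $p$-adic integers $J_p$. They satisfy $\varepsilon_{p,i}(b_{p,j})=\delta_{ij}$, and for all $h\in H$ and all $n$
\begin{equation}\label{fin}
\{i\in I_p:\varepsilon_{p,i}(h)\notin p^nJ_p\}\ \text{ is finite}.
\end{equation}
In particular each $h$ has only countably many non-zero coordinates.

Cardinal arithmetic enters through the following elementary lemma.

\begin{lemma}\label{avoid}
Let $\rho$ be infinite and let $\mathcal F$ be a family of functions from $\omega$ to the finite subsets of $\rho$. Suppose that $|\mathcal F|<\bb$ or that $|\mathcal F|+\cont<\rho^{\aleph_0}$. Then there is $f:\omega\to\rho$ such that each $F\in\mathcal F$ satisfies $f(k)\notin F(k)$ for almost all $k$.
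\end{lemma}

\begin{proof}
In the first case take $f:\omega\to\omega$ which eventually exceeds each of the functions $k\mapsto\sup(F(k)\cap\omega)$.

In the second case identify $\rho$ with the set of finite sequences of elements of $\rho$. For $\eta\in{}^\omega\rho$ let $f_\eta(k)=\eta\restr k$. If $f_\eta(k)\in F(k)$ for infinitely many $k$, then $\eta$ is the union of a subset of the countable set $\bigcup_kF(k)$. Thus each $F$ excludes at most $\cont$ of the $\rho^{\aleph_0}$ functions $f_\eta$, and one of them remains.
\end{proof}

\begin{reduction-lemma}\label{red}
Let $H$ be torsion-free and let $\emptyset\neq\Sigma\subseteq\Pi$. Suppose that $\rho=\min_{p\in\Sigma}r_p(H)$ is infinite and that
$$|H|<\bb\qquad\text{or}\qquad|H|+\cont<\rho^{\aleph_0}.$$
Then there is an epimorphism $H\to\bigoplus_{p\in\Sigma}T_p(r_p(H))$.
\end{reduction-lemma}

\begin{proof}
Enumerate $\Sigma\times\{1,2,\dots\}$ without repetitions as $(p_k,n_k)$, $k<\omega$. We may assume that the sets $I_p$ are disjoint. Choose pairwise disjoint sets
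$$I_{k,\xi}\subseteq I_{p_k}\quad\text{with}\quad|I_{k,\xi}|=r_{p_k}(H)\qquad(k<\omega,\ \xi<\rho).$$
Reducing the coordinates $\varepsilon_{p_k,i}$ with $i\in I_{k,\xi}$ modulo $p_k^{n_k}$ gives, by (\ref{fin}), a homomorphism
$$\varphi_{k,\xi}:H\longrightarrow(\Z/p_k^{n_k}\Z)^{(I_{k,\xi})}.$$
Again by (\ref{fin}), the set $F_h(k)=\{\xi<\rho:\varphi_{k,\xi}(h)\neq0\}$ is finite for all $h\in H$ and $k<\omega$.

Apply Lemma \ref{avoid} to $\{F_h:h\in H\}$ and let $f$ be the resulting function. For each $h$ we have $\varphi_{k,f(k)}(h)=0$ for almost all $k$. So the maps $\varphi_{k,f(k)}$ combine to a homomorphism into the direct sum,
$$\varphi:H\longrightarrow\bigoplus_{k<\omega}(\Z/p_k^{n_k}\Z)^{(I_{k,f(k)})}\cong\bigoplus_{p\in\Sigma}T_p(r_p(H)).$$
The image of $\varphi$ is a torsion group, so it contains the primary components of its elements. For $i\in I_{k,f(k)}$ the $p_k$-component of $\varphi(b_{p_k,i})$ is the canonical generator with index $i$. Hence $\varphi$ is onto.
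\end{proof}

\section{Splitters Of Cardinality $\lambda<\lambda^{\aleph_0}$}

We first recall the counting argument behind the results of \cite{Ha,GS1} on small splitters, in the form needed here.

\begin{lemma}\label{count}
Let $N$ be a torsion-free module with $|N|<\cont$ and $pN\ne N$ for all $p\in\Pi$. If $\Ext(A,N)=0$, then $A$ is $\aleph_1$-free.
\end{lemma}

\begin{proof}
Since $\Ext(\Z/p\Z,N)\cong N/pN\neq0$ for $p\in\Pi$, the module $A$ is torsion-free. Let $A'\subseteq A$ have finite rank, let $F\subseteq A'$ be free of the same rank, and put $C=A'/F$. As $\Ext(A',N)=0$, the group $\Ext(C,N)$ is a quotient of $\Hom(F,N)$ and has cardinality $<\cont$.

On the other hand $\Ext(C,N)\cong\Hom(C,\Q N/N)$, and $\Q N/N$ contains a copy of $\Q/R$. So $\Ext(C,N)$ contains the character group $\Hom(C,\Q/R)$ of $C$. This group has at least $\cont$ elements if $C$ is infinite. Therefore $C$ is finite and $A'$ is free. Now apply Pontryagin's criterion.
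\end{proof}

\begin{proof}[Proof of the Main Theorem, parts (i) and (ii)]
Let $G$ be a splitter of cardinality $\lambda$ with nucleus $R$.

If $\lambda<\bb$, then $G$ is $\aleph_1$-free by Lemma \ref{count}. We may assume that $G$ has infinite rank. Then it contains a pure free submodule of infinite rank, so every $r_p(G)$ is infinite.

If $G$ is separated and $\cont\le\lambda<\lambda^{\aleph_0}$, then $G$ embeds into $\prod_nG/p^nG$ for each $p\in\Pi$. Thus $\lambda\le(r_p(G)+\aleph_0)^{\aleph_0}$, and consequently
$$(r_p(G)+\aleph_0)^{\aleph_0}\ge\lambda^{\aleph_0}>\lambda\ge\cont.$$
So every $r_p(G)$ is infinite and $r_p(G)^{\aleph_0}>|G|+\cont$.

In both cases the Reduction-Lemma applies with $\Sigma=\Pi$, and $T(G)$ is a quotient of $G$. From $\Ext(G,G)=0$ we get $\Ext(G,T(G))=0$. By Theorem \ref{test}, $G$ is free.
\end{proof}

The existence statements rest on the following consequence of \cite{ET}.

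\begin{proposition}\label{exist}
Let $A$ be a torsion-free module of infinite cardinality $\kappa$, and let $\lambda=\lambda^\kappa$ be infinite. Then there is an $A$-filtered splitter of cardinality $\lambda$ which contains $A$. If $A$ is separated, or $\mu$-free for an uncountable cardinal $\mu$, then so is every $A$-filtered module.
\end{proposition}

\begin{proof}
Apply (F5) with $N=A$, and then (F4). For the second claim let $(G_\alpha)$ be an $A$-filtration of $G$. Each $G_\alpha$ is pure in $G$. A non-zero element of $p^\omega G$ would give a non-zero element of $p^\omega(G_{\alpha+1}/G_\alpha)$ at the step where it first appears. A submodule $X$ of cardinality $<\mu$ is the union of the chain $(X\cap G_\alpha)$, whose consecutive quotients embed into $A$. If $A$ is $\mu$-free, then these quotients are free, and so is $X$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (iii)]
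Choose $\pi\in J=\prod_{p\in\Pi}J_p$ with all components irrational, and let $A$ be the pure submodule of $J$ generated by $1$ and $\pi$. It is countable of rank $2$ with $r_p(A)=1$ for $p\in\Pi$, so it is not free. Each projection $A\to J_p$ is injective, so $A$ is separated. Now apply Proposition \ref{exist}.
\end{proof}

Without separatedness there is no restriction above the continuum.

\begin{example}\label{ex}
For every $\lambda\ge\cont$ there is a non-free torsion-free splitter of cardinality $\lambda$.
\end{example}

Indeed, fix $p\in\Pi$ and put $A=R[1/p]$. By (F5) there is $H\supseteq R$ of cardinality $\cont$ such that $H/R$ is $A$-filtered and $\Ext(A,H)=0$. Let $G=H\oplus A^{(\lambda)}$. Then $\Ext(A,G)=0$ and $G/R$ is $A$-filtered, so $G$ is a splitter. It has nucleus $R$ because $R$ is pure in $G$, and it is not free because it contains $A$.

For arbitrary torsion-free splitters, part (ii) of the Main Theorem still holds one prime at a time.

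\begin{proposition}
Let $G$ be a torsion-free splitter, $p\in\Pi$ and $\mu=|G/p^\omega G|$. If $\cont\le\mu<\mu^{\aleph_0}$, then $G\otimes\Z_{(p)}$ is a free $\Z_{(p)}$-module.
\end{proposition}

\begin{proof}
The module $H=G/p^\omega G$ is torsion-free with $p^\omega H=0$ and $r_p(H)=r_p(G)=:\rho$. As above, $\rho$ is infinite and $\rho^{\aleph_0}>\mu$. By the Reduction-Lemma with $\Sigma=\{p\}$, the module $T_p(\rho)$ is a quotient of $H$, and hence of $G$. Therefore
$$\Ext(G\otimes\Z_{(p)},T_p(\rho))\cong\Ext(G,T_p(\rho))=0.$$
Apply Theorem \ref{test} over the ring $\Z_{(p)}$.
\end{proof}

\section{Splitters Between $\bb$ And The Continuum}

We fix some standard notation for this section and the next. Let $A$ be a $\nu$-free, non-free module of regular uncountable cardinality $\nu$. Write $A$ as the union of a continuous chain $(A_\alpha:\alpha<\nu)$ of submodules of cardinality $<\nu$. After thinning out the chain we may assume that $A_{\alpha+1}/A_\alpha$ is not free whenever some $A_\beta/A_\alpha$ is not free. Then
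$$S=\{\alpha<\nu:A_{\alpha+1}/A_\alpha\text{ is not free}\}$$
is stationary, since a club disjoint from $S$ would show that $A$ is free.

Let $P_\alpha$ be the free module on the set $A_\alpha$ and $L_\alpha$ the kernel of $P_\alpha\to A_\alpha$. Let $P$ and $L$ be the unions of these chains, and let $\pi_\alpha:P_{\alpha+1}\to P_\alpha$ be the projection which kills the new basis elements. The quotient $L_{\alpha+1}/L_\alpha$ embeds into the free module $P_{\alpha+1}/P_\alpha$, so we can write $L_{\alpha+1}=L_\alpha\oplus M_\alpha$. Then $L=L_0\oplus\bigoplus_{\alpha<\nu}M_\alpha$, and
\begin{equation}\label{res}
0\longrightarrow M_\alpha\longrightarrow P_{\alpha+1}/P_\alpha\longrightarrow A_{\alpha+1}/A_\alpha\longrightarrow0
\end{equation}
is a free resolution. Call a homomorphism $M_\alpha\to H$ {\em trivial} if it is the restriction of a homomorphism $P_{\alpha+1}\to H$ which vanishes on $P_\alpha$. Thus $\Ext(A_{\alpha+1}/A_\alpha,H)$ is $\Hom(M_\alpha,H)$ modulo the trivial maps. We will define maps $c:L\to H$ by prescribing them on the $M_\alpha$ with $\alpha\in S$. They are understood to be zero on the other summands.

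The next proof adapts the method of Eklof and Fuchs \cite{EF} from direct sums to countable supports.

\begin{proposition}\label{small}
Let $H$ be torsion-free with $|H|<\cont$, and let $\rho$ be infinite with $r_p(H)\ge\rho$ for all $p\in\Pi$. If $\Ext(A,H)=0$ and $|A|\le\rho$, then $A$ is free.
\end{proposition}

\begin{proof}
Reindex the coordinates of Section 3 so that $\rho\subseteq I_p$ for all $p$. For $K\subseteq\rho$ let $H_K$ be the image of $H$ under the map
$$(\varepsilon_{p,i}:p\in\Pi,\ i\in K):H\longrightarrow\prod_{p\in\Pi}J_p^K.$$
If $K\neq\emptyset$, then $H_K$ satisfies the hypotheses on $N$ in Lemma \ref{count}. We show by induction on $\nu=|A|\le\rho$ that $A$ is free whenever $\Ext(A,H_K)=0$ for some $K$ of cardinality $\rho$. By (F1) this is enough.

The countable case is Lemma \ref{count}. If $\nu$ is uncountable, then $A$ is $\nu$-free by induction, and (F3) settles the singular case. So let $\nu$ be regular and suppose that $A$ is not free.

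Partition $K$ into sets $K_\alpha$ $(\alpha<\nu)$ of cardinality $\rho$, and let $q_\alpha:H_K\to H_{K_\alpha}$ be the projection. For $\alpha\in S$ the induction hypothesis provides a non-trivial map $c_\alpha:M_\alpha\to H_{K_\alpha}$. Since $M_\alpha$ is free and $q_\alpha$ is onto, there is $c:L\to H_K$ with $q_\alpha c\restr M_\alpha=c_\alpha$ for all $\alpha\in S$. It extends to some $\psi:P\to H_K$.

Each element of $H_K$ is killed by all but countably many $q_\alpha$. So the set of $\alpha$ with $q_\alpha\psi(P_\alpha)=0$ contains a club. For $\alpha\in S$ in this club, the map $q_\alpha\psi$ shows that $c_\alpha$ is trivial, a contradiction.
\end{proof}

The following theorem extends the analysis of cardinality $\aleph_1$ in \cite{GS3} to all cardinals below the continuum. We write $\cf([\rho]^{\aleph_0})$ for the least size of a family of countable subsets of $\rho$ which is cofinal under inclusion.

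\begin{theorem}\label{window}
Let $G$ be a non-free torsion-free splitter of cardinality $\lambda<\cont$, and let $\rho=\min_{p\in\Pi}r_p(G)$. Then $\lambda\ge\bb$, and either $\rho=\aleph_0$ or $\rho<\lambda\le\cf([\rho]^{\aleph_0})$. In particular, if $\lambda\le\aleph_\omega$, then $G/pG$ is countable for some $p\in\Pi$.
\end{theorem}

\begin{proof}
We know that $\lambda\ge\bb$ and that $G$ is $\aleph_1$-free, so $\rho$ is infinite. By Proposition \ref{small} the module $G$ is $\rho^+$-free, and hence $\rho<\lambda$.

Suppose that $\rho\ge\aleph_1$ and $\lambda>\cf([\rho]^{\aleph_0})$, and choose $p$ with $r_p(G)=\rho$. For countable $K\subseteq I_p$ let $G_K$ consist of all $g\in G$ with $\varepsilon_{p,i}(g)=0$ for $i\in I_p\setminus K$. This is a pure submodule, and $G_K/pG_K$ is countable. As $K$ runs through a cofinal family, the $G_K$ cover $G$, so one of them is uncountable. It contains a pure submodule $X$ of cardinality $\aleph_1$. Then $X$ is free because $G$ is $\aleph_2$-free, but $X/pX$ is countable. This is impossible.

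The last claim follows from $\cf([\aleph_n]^{\aleph_0})=\aleph_n$ for $1\le n<\omega$.
\end{proof}

\section{Splitters Under $V=L$}

In this section we assume that $\diamondsuit(S)$ holds for every stationary subset $S$ of every regular uncountable cardinal. This is true if $V=L$, and it implies GCH. By Shelah \cite{Sh1,Sh2} it also implies that $\Ext(Q,R)\ne0$ for every non-free module $Q$; see \cite[Chapter XII]{EM}.

\begin{theorem}\label{L}
Let $\theta=\cf\lambda>\aleph_0$ and let $H$ be a $\theta$-free module of cardinality $\lambda$. If $\Ext(A,H)=0$ and $|A|\le\lambda$, then $A$ is free. In particular, every $\theta$-free splitter of cardinality $\lambda$ is free.
\end{theorem}

For regular $\lambda$ this is the usual diamond argument. For singular $\lambda$ the difficulty is that, at a regular cardinal $\nu<\lambda$, there are too many maps into $H$ to predict. We will predict only bounds for their values.

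\begin{lemma}\label{big}
Let $H$ be as in Theorem \ref{L}, and let $Q$ be a non-free module with $|Q|<\theta$. Then $|\Ext(Q,H)|\ge|H/pH|>1$ for some $p\in\Pi$.
\end{lemma}

\begin{proof}
Take a free resolution $0\to L'\to P'\to Q\to0$ with $|P'|<\theta$, and let $c:L'\to R$ represent some $0\ne e\in\Ext(Q,R)$. The annihilator of $e$ is contained in $pR$ for some $p\in\Pi$. Sending $z\in H$ to the class of $x\mapsto c(x)z$ defines a homomorphism $H\to\Ext(Q,H)$.

Let $z\neq0$ be in its kernel. Then $x\mapsto c(x)z$ extends to $P'$. The image of the extension lies, together with $z$, in a submodule $F$ of cardinality $<\theta$, which is free. Write $z=nz_0$, where $n\in R$ and $Rz_0$ is a direct summand of $F$. Projecting onto this summand gives $ne=0$, so $z\in pH$. Thus the kernel is contained in $pH$. Finally $pH\ne H$ because $H$ is $\aleph_1$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L}]
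Suppose first that $\lambda=\theta$. By Lemma \ref{big} the module $A$ is $\lambda$-free. If it is not free, then $|A|=\lambda$, and we use the notation of Section 5 with $\nu=\lambda$.

By $\diamondsuit(S)$ there are homomorphisms $\psi_\alpha:P_\alpha\to H$ $(\alpha\in S)$ such that every homomorphism $P\to H$ restricts to $\psi_\alpha$ for some $\alpha\in S$. By Lemma \ref{big} we can choose $c:L\to H$ such that $c-\psi_\alpha\pi_\alpha$ is non-trivial on $M_\alpha$ for each $\alpha\in S$. Let $\psi:P\to H$ extend $c$, and pick $\alpha\in S$ with $\psi\restr P_\alpha=\psi_\alpha$. Then $\psi-\psi_\alpha\pi_\alpha$ vanishes on $P_\alpha$, contrary to the choice of $c$.

\medskip
Now let $\lambda$ be singular. Then $\lambda$ is a strong limit, and $\lambda\le|H/pH|^{\aleph_0}$ gives $|H/pH|=\lambda$ for all $p\in\Pi$. Write $H$ as the union of an increasing chain $(H_i:i<\theta)$ of submodules of cardinality $<\lambda$.

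Given a module $X$ and a function $r:X\to\theta$, call $c:X\to H$ {\em $r$-bounded} if $c(x)\in H_{r(x)}$ for all $x\in X$. Call a module $Q$ {\em controlled} if there are a free resolution $0\to L'\to P'\to Q\to0$ and a function $r:L'\to\theta$ such that every element of $\Ext(Q,H)$ is represented by an $r$-bounded homomorphism $L'\to H$.

For $Q'\subseteq Q$ the surjection $\Ext(Q,H)\to\Ext(Q',H)$ is induced by composition with a map between any two given resolutions. Hence submodules of controlled modules are controlled, and the definition does not depend on the resolution. Clearly $A$ is controlled. By (F3) it therefore suffices to prove the following, by induction on $\nu$.

\medskip
\centerline{\em Every controlled module $Q$ of cardinality $\nu<\lambda$ is free.}
\medskip

If $\nu<\theta$, take a resolution with $|L'|<\theta$. The function $r$ is bounded by some $i<\theta$, so
$$|\Ext(Q,H)|\le|H_i|^{|L'|}<\lambda.$$
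By Lemma \ref{big}, $Q$ is free.

If $\nu\ge\theta$, then $Q$ is $\nu$-free by induction, and by (F3) we may assume that $\nu$ is regular. Suppose that $Q$ is not free, and apply the notation of Section 5 to $Q$. Let $r:L\to\theta$ witness that $Q$ is controlled. Since $\theta\le\nu$, the principle $\diamondsuit(S)$ gives functions $s_\alpha:P_\alpha\to\theta$ $(\alpha\in S)$ such that every function $s:P\to\theta$ restricts to $s_\alpha$ for some $\alpha\in S$. Put
$$r_\alpha(x)=\max\{r(x),\,s_\alpha(\pi_\alpha(x))\}\qquad(x\in M_\alpha).$$
For $\alpha\in S$ the module resolved in (\ref{res}) is not free, so by induction it is not controlled. Hence we can choose $c:L\to H$ such that, for each $\alpha\in S$, the map $c\restr M_\alpha$ is not the sum of a trivial map and an $r_\alpha$-bounded map.

By the choice of $r$ there is $\psi:P\to H$ such that $c-\psi\restr L$ is $r$-bounded. Choose $s:P\to\theta$ such that $\psi$ is $s$-bounded, and then $\alpha\in S$ with $s\restr P_\alpha=s_\alpha$. On $M_\alpha$ we have
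$$c=(\psi-\psi\pi_\alpha)+\big((c-\psi)+\psi\pi_\alpha\big).$$
The first summand is trivial and the second is $r_\alpha$-bounded. This contradiction completes the induction.
\end{proof}

\begin{corollary}
Assume $V=L$ and let $\kappa\le\lambda$ be uncountable cardinals. The following are equivalent.
\begin{enumerate}
\item There is a splitter of cardinality $\lambda$ which is $\kappa$-free but not $\kappa^+$-free.
\item $\kappa$ is regular, not weakly compact, and $\kappa<\cf\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
In $L$, a $\kappa$-free non-free module of cardinality $\kappa$ exists exactly when $\kappa$ is regular and not weakly compact \cite[Chapters IV and VII]{EM}. If (i) holds, then $\cf\lambda>\aleph_0$ by the Main Theorem, and $\cf\lambda>\kappa$ by Theorem \ref{L}. If (ii) holds, then $\lambda^\kappa=\lambda$, and Proposition \ref{exist} applies.
\end{proof}

\section{Splitters Of Cofinality $\aleph_1$ Under Uniformization}

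Let $\nu$ be regular and uncountable, and let $E\subseteq\nu$ be a stationary set of ordinals of cofinality $\omega$. A ladder system on $E$ consists of strictly increasing cofinal maps $\eta_\delta:\omega\to\delta$ $(\delta\in E)$. Fix $p\in\Pi$. The {\em ladder module} $A$ has generators $x_\xi$ $(\xi<\nu)$ and $y_{\delta,n}$ $(\delta\in E,\ n<\omega)$, and relations
$$p\,y_{\delta,n+1}=y_{\delta,n}+x_{\eta_\delta(n)}.$$

We recall its standard properties; compare \cite[Chapter VII]{EM}. Finitely many ladders are eventually disjoint, so $A$ is $\aleph_1$-free. For $\delta\in E$, the quotient of $A$ by the generators whose ordinal index is below $\delta$ contains $R[1/p]$. As $E$ is stationary, $A$ is not free. The relations are linearly independent, so $\Ext(A,H)=0$ holds if and only if every system
\begin{equation}\label{sys}
p\,Y_{\delta,n+1}=Y_{\delta,n}+X_{\eta_\delta(n)}+c_{\delta,n}\qquad(\delta\in E,\ n<\omega)
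\end{equation}
with $c_{\delta,n}\in H$ has a solution in $H$.

Eklof and Shelah \cite{ES} proved that a principle implying the following statement is consistent with ZFC + GCH.

\begin{itemize}
\item[(U)] There is a ladder system on a stationary set $E\subseteq\aleph_{\omega+1}$ of ordinals of cofinality $\omega$ with this property: for every function $g:E\to\omega_1$ there is $f:\aleph_{\omega+1}\to\omega_1$ such that, for each $\delta\in E$, we have $f(\eta_\delta(n))=g(\delta)$ for almost all $n$.
\end{itemize}

\begin{lemma}\label{union}
Let $A$ be the ladder module of a system as in (U). Let $H$ be the union of an increasing chain $(H_i:i<\omega_1)$ with $\Ext(A,H_i)=0$ for all $i$. Then $\Ext(A,H)=0$.
\end{lemma}

\begin{proof}
Consider a system (\ref{sys}) over $H$. For $\delta\in E$ choose $g(\delta)<\omega_1$ such that all $c_{\delta,n}$ lie in $H_{g(\delta)}$. By (U) there are $f$ and numbers $n_\delta$ with $f(\eta_\delta(n))=g(\delta)$ for $n\ge n_\delta$.

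For $i<\omega_1$ replace $c_{\delta,n}$ by $0$ whenever $g(\delta)\neq i$. The resulting system has a solution $X^i_\xi,Y^i_{\delta,n}$ in $H_i$. Put
$$X_\xi=X_\xi^{f(\xi)},\qquad Y_{\delta,n}=Y^{g(\delta)}_{\delta,n}\quad(n\ge n_\delta).$$
Then (\ref{sys}) holds for $n\ge n_\delta$. The remaining equations determine the $Y_{\delta,n}$ with $n<n_\delta$ by downward recursion.
\end{proof}

\begin{theorem}\label{U}
Assume GCH and (U). For every singular cardinal $\lambda$ of cofinality $\aleph_1$ there is a non-free $\aleph_1$-free splitter of cardinality $\lambda$.
\end{theorem}

\begin{proof}
Let $A$ be the ladder module given by (U). Choose an increasing sequence of successor cardinals $\lambda_i>\aleph_{\omega+1}$ $(i<\omega_1)$ with supremum $\lambda$. By GCH we have $\lambda_i^{|A|}=\lambda_i$.

We define modules $H_i$ by recursion. Let $N_0=A$, and $N_i=\bigcup_{j<i}H_j$ for $i>0$. By (F5) choose $H_i\supseteq N_i$ of cardinality $\lambda_i$ such that $H_i/N_i$ is $A$-filtered and $\Ext(A,H_i)=0$.

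The union $G=\bigcup_iH_i$ has cardinality $\lambda$, contains $A$, and is $A$-filtered. So it is not free, and it is $\aleph_1$-free by Proposition \ref{exist}. Lemma \ref{union} gives $\Ext(A,G)=0$, and hence $\Ext(G,G)=0$ by (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gch}]
In (i), the case $\lambda=\aleph_1$ is Theorem \ref{GS}, and the case $\cf\lambda=\aleph_0$ follows from the Main Theorem. In (ii) we have $\lambda^{\aleph_1}=\lambda$, and we apply Proposition \ref{exist} to a ladder module with $\nu=\aleph_1$. Part (iii) follows from Theorems \ref{L} and \ref{U}.
\end{proof}

Under GCH and (U), a cardinal $\lambda>\cont$ is thus the cardinality of a non-free $\aleph_1$-free splitter exactly when $\lambda^{\aleph_0}=\lambda$. So the restriction in part (ii) of the Main Theorem is best possible above the continuum, even for $\aleph_1$-free splitters.

\end{document}
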